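\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\pd{\partial}
\def\re{\mathbb{R}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Convex solutions with Osgood phase]{Sharp regularity for convex viscosity solutions of the Lagrangian mean curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that convex viscosity solutions of the Lagrangian mean curvature equation are $C^1$ when the modulus of continuity of the phase satisfies Osgood's condition, and $C^{2,\alpha}$ when the phase is in addition $C^\alpha$. This covers Lipschitz and log-Lipschitz phases, with a Hessian estimate of optimal growth. Both conclusions fail for every modulus that violates Osgood's condition.
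\end{abstract}

\maketitle

\section{Introduction}

We determine how continuous the phase $\psi$ must be for convex viscosity solutions of the Lagrangian mean curvature equation
\begin{equation}\label{lmc}
F(D^2u)=\sum_{j=1}^n\arctan\lambda_j=\psi(x)
\end{equation}
to be regular. The $\lambda_j$ denote the eigenvalues of $D^2u$, and $n\ge2$ throughout. By Harvey-Lawson \cite{HL}, the gradient graph $(x,Du(x))\subset\mathbb C^n$ of a smooth solution has mean curvature $J\nabla_g\psi$, where $g=I+(D^2u)^2$ and $J$ is the complex structure. Constant phase gives the special Lagrangian equation and a volume minimizing graph. Lipschitz phase gives bounded mean curvature. The phases considered here may be nowhere differentiable.

\smallskip
By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. We say that $\psi$ has modulus $\omega$ if $|\psi(x)-\psi(x')|\le\omega(|x-x'|)$, and that $\omega$ is \emph{Osgood} if
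\begin{equation}\label{osgood}
\int_0^1\frac{dt}{\omega(t)}=\infty .
\end{equation}
Examples are the Lipschitz modulus $Lt$ and the log-Lipschitz modulus $L\ell(t)$, where $\ell(t)=t\ln(e/t)$ for $t\le1$ and $\ell(t)=1$ for $t\ge 1$. H\"older spaces on the unit ball $B_1\subset\re^n$ are understood locally, while $[\psi]_\alpha$ is the $C^\alpha$ seminorm over all of $B_1$. We prove three theorems about \eqref{lmc}.

\begin{theorem}\label{thm:reg}
Let $u$ be a convex viscosity solution of \eqref{lmc} on $B_1$, and suppose that $\psi$ has an Osgood modulus. Then $u\in C^1(B_1)$. If also $\psi\in C^\alpha(B_1)$ for some $\alpha\in(0,1)$, then $u\in C^{2,\alpha}(B_1)$.

In particular, if $\psi$ is Lipschitz or log-Lipschitz, then $u\in C^{2,\alpha}(B_1)$ for every $\alpha\in(0,1)$.
\end{theorem}

The proof is quantitative. For $s\ge1$, put
\[
\Phi(s)=\int_{1/s}^1\frac{dt}{t+\omega(t)},
\]
which tends to infinity with $s$ exactly when $\omega$ is Osgood.

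\begin{theorem}\label{thm:est}
Let $u$ be a bounded convex viscosity solution of \eqref{lmc} on $B_1$, where $\psi$ has an Osgood modulus $\omega$ and $[\psi]_\alpha<\infty$ for some $\alpha\in(0,1)$. Then
\begin{equation}\label{est}
\Phi\big(1+|D^2u(0)|\big)\le C(n,\alpha)\Big(1+\osc_{B_1}u+\Phi\big(1+[\psi]_\alpha\big)\Big).
\end{equation}
In particular,
\begin{align}
|D^2u(0)|&\le\exp\big[C(n)(1+L)(1+\osc_{B_1}u)\big]&&\text{if }\omega(t)=Lt,\label{est:lip}\\
|D^2u(0)|&\le\exp\exp\big[C(n)(1+L)(1+\osc_{B_1}u)\big]&&\text{if }\omega(t)=L\ell(t).\label{est:log}
\end{align}
\end{theorem}

These rates of growth are attained; see Remark \ref{rem:sharp}. The assumption $\psi\in C^\alpha$ is plainly necessary for $u\in C^{2,\alpha}$. The next result shows that \eqref{osgood} cannot be weakened in either part of Theorem \ref{thm:reg}.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be any modulus which is not Osgood. There is a phase $\psi:B_1\to(0,n\pi/2)$ with modulus $\omega$, belonging to $C^\alpha(B_1)$ for every $\alpha\in(0,1)$, for which \eqref{lmc} has a convex viscosity solution that is not $C^1$.
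\end{theorem}

\noindent
\textbf{Extension.} \textit{Phases depending on the potential and its gradient.}
The potentials of translating and self-similar solutions of Lagrangian mean curvature flow solve equations of the form
\begin{equation}\label{type}
F(D^2u)=\Psi(x,u,Du),
\end{equation}
with $\Psi$ affine in the gradient; see \cite{BS2}. Our argument applies to these equations with rough forcing terms.

\begin{theorem}\label{thm:type}
Let $\Psi(x,z,p)$ be continuous on $B_1\times\re\times\re^n$, and convex and differentiable in $p$, with $D_p\Psi$ locally Lipschitz. Suppose that $\Psi(\cdot,\cdot,0)$ has an Osgood modulus on each compact set. Then every convex viscosity solution of \eqref{type} is in $C^1(B_1)$. If $\Psi(\cdot,\cdot,0)$ is also locally $C^\alpha$ for some $\alpha\in(0,1)$, then the solution is in $C^{2,\alpha}(B_1)$.
\end{theorem}

For constant phase, Yuan \cite{Y} proved that entire smooth convex solutions are quadratic, Chen-Warren-Yuan \cite{CWY} proved Hessian estimates for smooth convex solutions, and Chen-Shankar-Yuan \cite{CSY} proved that convex viscosity solutions are analytic. Convexity cannot be replaced by semiconvexity, in view of the singular solutions of Nadirashvili-Vl\u{a}du\c{t} \cite{NV}, Wang-Yuan \cite{WY}, and Mooney-Savin \cite{MSa}. For a range of constant phases, Mooney-Shankar \cite{MSh} found the sharp amount of semiconvexity that still gives regularity, along with an exponential Hessian bound.

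\smallskip
For variable phase, the closest results are those of Bhattacharya-Shankar. They proved in \cite{BS1} that convex viscosity solutions of \eqref{lmc} are regular if $\psi\in C^{2,\alpha}$, and noted a Hessian bound of the form $C\exp[C(\osc u)^{2n-2}]$ with constants depending on $\|\psi\|_{C^{1,1}}$. In \cite{BS2} they proved regularity for \eqref{type} when $\Psi$ is $C^2$ and convex in $p$, and showed that convexity in $p$ cannot be dropped. Both regularity theorems follow from Theorem \ref{thm:type} and Schauder theory. For $C^\alpha$ phases, \cite{BS2} gives regularity under the additional assumption that $u\in C^{1,\beta}$ with $\beta>1/(1+\alpha)$. Without it, there are singular convex solutions with H\"older phase \cite[Remark 1.3]{B}.

\smallskip
Lipschitz phases have been treated by a priori estimates. Zhou \cite{Z} bounded the Hessian of smooth convex solutions, and of smooth solutions with supercritical phase $\psi>(n-2)\pi/2$, in terms of the Lipschitz norm of $\psi$. Ding \cite{D} and Chen-Zhou-Zhu \cite{CZZ} reached the critical phase. In that range of phases the estimates give regularity by approximation. As Zhou points out, no such approximation is available for convex viscosity solutions. To our knowledge, Theorem \ref{thm:reg} is therefore new already for Lipschitz phases, and below the Lipschitz class Theorem \ref{thm:est} is new even for smooth solutions. The Lipschitz condition is called sharp in \cite{Z} because of the H\"older examples. Ding \cite[Appendix II]{D} showed that it cannot be relaxed at all for nonconvex solutions with $\psi\ge(n-2)\pi/2$. For convex solutions, the threshold turns out to be \eqref{osgood}.

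\smallskip
The reason can be seen in one variable. There the inverse function $x(p)$ of $u'$ solves $dx/dp=\cot\psi(x)$, and $u''$ blows up when this trajectory reaches a rest point in finite time. Osgood's uniqueness theorem forbids that. In higher dimensions we follow \cite{CSY,BS1} and rotate the gradient graph by $\pi/4$, which produces a potential with $-I\le D^2\bar u\le I$. The task is to show that $\bar\mu=\det(I-D^2\bar u)^{1/n}$ does not vanish. In \cite{BS1,BS2} this is done by a strong maximum principle which uses two derivatives of the phase. We prove instead a weak Harnack inequality with an error. For H\"older phases it reads
\begin{equation}\label{idea}
\fint_{B_{4r}(\bar z)}\bar\mu\le C\big(\bar\mu(\bar z)+\delta^\gamma\big),\qquad r\approx\frac{\delta}{\omega(\delta)},
\end{equation}
for every small $\delta$. Thus $\bar\mu$ needs a distance of order $\delta/\omega(\delta)$ to drop by a fixed factor from the level $\delta^\gamma$. Condition \eqref{osgood} says that these distances have infinite sum.

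\smallskip
To obtain \eqref{idea} we solve no approximating equation. We mollify the \emph{rotated} potential, which preserves both Hessian bounds, and rotate back by slightly less than $\pi/4$. The defect in the angle is matched to the error of mollification. The result is a smooth, almost convex potential whose own phase is uniformly Lipschitz at scale $r$.

\smallskip
Several ingredients come from earlier work. The formula for the Laplacian of the volume element and the resulting Jacobi inequality go back to \cite{Y,CWY}. Second derivatives of the phase were put in divergence form in \cite{Z,D}. The mollification error is estimated by a quadratic commutator bound, as in Constantin-E-Titi \cite{CET}. Weak Harnack inequalities appear as quantitative constant rank theorems in Sz\'ekelyhidi-Weinkove \cite{SW}, and a chain of weak Harnack inequalities in the rotated domain was used for constant phase in \cite{MSh}.

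\smallskip
Section \ref{sec:rot} sets up the rotation. Section \ref{sec:osc} estimates the mean oscillation of the rotated Hessian, and Section \ref{sec:har} proves the Harnack inequality. Theorems \ref{thm:reg} and \ref{thm:type} are proved in Section \ref{sec:reg}, Theorem \ref{thm:est} in Section \ref{sec:est}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Matrices carry the Euclidean norm, $(h)_{z,\rho}$ is the mean of $h$ over $B_\rho(z)$, and constants $C$ depend only on $n$ unless we say otherwise.

\section{Rotation for convex potential}\label{sec:rot}

We treat \eqref{lmc} and \eqref{type} together. Until the end of Section \ref{sec:est}, $u$ is a bounded convex viscosity solution of
\begin{equation}\label{gen}
F(D^2u)=\psi(x)+\chi(x,Du)\quad\text{in }B_1,\qquad K:=1+\osc_{B_1}u .
\end{equation}
We assume that $\psi$ has an Osgood modulus $\omega$, that $\chi(x,p)$ is continuous on $B_1\times\re^n$ and convex and differentiable in $p$, and that $\chi$ and $D_p\chi$ are $L_0$-Lipschitz on $B_1\times B_{4K}$. For \eqref{lmc}, $\chi=0$ and $L_0=0$. Set
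\begin{equation}\label{radius}
\hat\omega(t)=(1+L_0)t+\omega(t),\qquad r(\delta)=\frac{\delta}{100\,\hat\omega(\delta)}\le\frac1{100}.
\end{equation}
By concavity, $r(\delta)$ is nondecreasing, and $\omega(t)\ge\omega(1)t$ on $[0,1]$. The latter shows that $\hat\omega$ is Osgood.

\smallskip
We use the Legendre transform description of the Lewy-Yuan rotation from \cite{CSY}. For $x\in B_1$ and $\bar x\in\re^n$, let
\begin{gather*}
\tilde u(x)=\frac{1}{\sqrt2}\Big(u(x)+\frac{|x|^2}2\Big),\qquad
\tilde u^*(\bar x)=\sup_{x\in B_1}\big(x\cdot\bar x-\tilde u(x)\big),\\
\bar u(\bar x)=\frac{|\bar x|^2}{2}-\sqrt2\,\tilde u^*(\bar x).
\end{gather*}
Uniform convexity of $\tilde u$ gives $0\le D^2\tilde u^*\le\sqrt2\,I$, so $-I\le D^2\bar u\le I$. The maps
\[
x(\bar x)=\frac{\bar x-D\bar u(\bar x)}{\sqrt2}=D\tilde u^*(\bar x),\qquad p(\bar x)=\frac{\bar x+D\bar u(\bar x)}{\sqrt2}
\]
are $\sqrt2$-Lipschitz. For $x_0\in B_1$, we have $x(\bar x)=x_0$ if and only if $\bar x$ lies in the subdifferential $\pd\tilde u(x_0)$. In that case $p(\bar x)\in\pd u(x_0)$, and so
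\begin{equation}\label{pbound}
|p(\bar x)|\le\frac{K-1}{1-|x(\bar x)|}.
\end{equation}
We quote the fact that rotation preserves viscosity solutions. It needs only that the right side of \eqref{gen} is continuous, and convex in the gradient.

\begin{proposition}[{\cite[Proposition 2.1]{BS1}, \cite[Proposition 2.1]{BS2}}]\label{prop:rot}
On the open set $\pd\tilde u(B_1)=\{|x(\bar x)|<1\}$, the function $\bar u$ is a viscosity solution of
\[
F(D^2\bar u)=\psi(x(\bar x))+\chi(x(\bar x),p(\bar x))-n\pi/4 .
\]
\end{proposition}

For symmetric matrices with $-I\le M\le I$, put $\mu(M)=\det(I-M)^{1/n}$. Then
\begin{equation}\label{mu}
0\le\mu\le2,\qquad|\mu(M)-\mu(M')|\le C|M-M'|^{1/n}.
\end{equation}
We write $\bar\mu=\mu(D^2\bar u)$, which is defined almost everywhere. The rotated domain need not be convex. The next lemma finds a convex subset on which $\bar\mu$ has definite mass.

\begin{lemma}\label{lem:section}
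Let $\bar x_0\in\pd\tilde u(0)$ and $\Sigma=\{\tilde u^*\le\tilde u^*(\bar x_0)+1/12\}$. Then $\Sigma$ is a compact convex subset of $\overline{B}_{2K}$, and $|x(\bar x)|\le3/4$ whenever $\operatorname{dist}(\bar x,\Sigma)\le1/6$. There is $c_0=c_0(n)\in(0,1)$ such that, for every $r\in(0,1]$, some $\bar x_1\in\Sigma$ satisfies
\[
\fint_{B_r(\bar x_1)}\bar\mu\ge c_0K^{-2n}.
\]
\end{lemma}

\begin{proof}
The point $\bar x_0$ minimizes $\tilde u^*$. With $x=x(\bar x)$, the upper bound on $D^2\tilde u^*$ gives
\[
\tilde u^*(\bar x_0)\le\tilde u^*\big(\bar x-x/\sqrt2\big)\le\tilde u^*(\bar x)-\frac{|x|^2}{2\sqrt2}.
\]
Hence $|x|\le1/2$ on $\Sigma$, and $|x|\le1/2+\sqrt2/6<3/4$ within distance $1/6$ of $\Sigma$. Since $\bar x=(x+p)/\sqrt2$, \eqref{pbound} gives $|\bar x|\le2K$ on $\Sigma$.

If $|x'|<1/(48K)$, then $\tilde u^*(\bar x)-x'\cdot(\bar x-\bar x_0)$ is larger on $\pd\Sigma$ than at $\bar x_0$, so it has a critical point inside $\Sigma$. Thus $x(\Sigma)\supset B_{1/(48K)}$. Since $\det Dx=2^{-n/2}\bar\mu^n\le C\bar\mu$, the area formula yields $\int_\Sigma\bar\mu\ge K^{-n}/C$. Finally, $\Sigma$ is covered by at most $(5K/r)^n$ balls of radius $r$ centered in $\Sigma$, and one of them has the stated property.
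\end{proof}

\section{Regularity of the rotated potential}\label{sec:osc}

The rotated Hessian is known to be VMO for continuous phase and $C^\alpha$ for $C^\alpha$ phase \cite{BS1,BS2}. We need a quantitative version which tolerates a small bounded error in the phase.

\begin{definition}
We call $v$ \emph{admissible with phase $f$} if $v\in C^{1,1}$, $-I\le D^2v\le I$, $f$ is continuous, and $F(D^2v)=f$ in the viscosity sense, hence almost everywhere. Its \emph{excess} is
\[
E(z,\rho)=\Big(\fint_{B_\rho(z)}|D^2v-(D^2v)_{z,\rho}|^2\Big)^{1/2}\le\sqrt n,\qquad E(\rho)=E(0,\rho).
\]
\end{definition}

Admissibility is preserved by adding affine functions and by the rescaling $\rho^{-2}v(z+\rho y)$.

\begin{proposition}[Excess estimate]\label{prop:excess}
Let $v$ be admissible with phase $f$ on $B_1$. Let $\beta\in(0,1)$, $A\ge1$ and $\eta\ge0$, and suppose that $\osc_{B_\rho}f\le A\rho^\beta+\eta$ for $0<\rho\le1$. Then
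\[
E(\rho)\le C(n,\beta)(A\rho^\beta+\eta)\qquad\text{for }0<\rho\le1 .
\]
\end{proposition}

We use the following known result for constant phase. The smoothness is proved in \cite{CSY} and the rigidity in \cite{Y}; both are recalled in this form in the proof of \cite[Proposition 3.1]{BS1}.

\begin{theorem}[\cite{Y,CSY}]\label{thm:const}
An admissible function with constant phase is smooth. If it is defined on all of $\re^n$, it is a quadratic polynomial.
\end{theorem}

It follows that an admissible $h$ with constant phase on $B_1$ satisfies
\begin{equation}\label{third}
|D^3h|\le C\quad\text{on }B_{1/2}.
\end{equation}
Otherwise there are such functions $h_k$ for which the maximum of $(3/4-|y|)|D^3h_k(y)|$ over $\overline B_{3/4}$, attained at $y_k$, tends to infinity. Rescale about $y_k$ so that $|D^3h_k(0)|=1$, and subtract the tangent plane. Then $|D^3h_k|\le2$ on balls exhausting $\re^n$. By Schauder estimates for the differentiated equation, a subsequence converges in $C^3_{loc}$ to an entire admissible function with constant phase which is not quadratic. This contradicts Theorem \ref{thm:const}.

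\smallskip
The rest of the proof follows the usual scheme of a Caccioppoli inequality and a blowup, as in \cite{E}. The Caccioppoli inequality comes from the calibration of \cite{HL}.

\begin{lemma}\label{lem:cacc}
Let $v$ be admissible with phase $f$ on $B_{2\rho}$, and let $P$ be a quadratic polynomial whose Hessian $M$ satisfies $-2I\le M\le2I$. Then
\[
\fint_{B_\rho}|D^2v-M|^2\le\frac{C}{\rho^2}\fint_{B_{2\rho}}|Dv-DP|^2+C\fint_{B_{2\rho}}|f-F(M)|^2 .
\]
\end{lemma}

\begin{proof}
For a real $n\times n$ matrix $S$, put $Q=S-M$ and
\[
\mathcal N(S)=\Real\det\big((I-\ii M)(I+\ii S)\big)-\det(I+MS).
\]
By the Cauchy-Binet formula, $\mathcal N$ is a constant plus a linear combination of minors of $Q$, with bounded coefficients. Since $(I-\ii M)(I+\ii S)=I+MS+\ii Q$, we have $\mathcal N=O(|Q|^2)$. So only minors of order at least two occur. Take $S=D^2v$, so that $Q$ is the Jacobian matrix of the Lipschitz map $Dv-DP$. Minors of a Jacobian are divergences, and $|Q|\le C$, so for $\zeta\in C_c^\infty(B_{2\rho})$
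\begin{equation}\label{null}
\Big|\int\zeta^2\mathcal N(D^2v)\Big|\le C\int|\zeta||D\zeta||Dv-DP||Q| .
\end{equation}

For symmetric $S$, let $\Pi(S)$ be the vector of $n\times n$ minors of $\binom IS$, and let $V(S)=|\Pi(S)|=\sqrt{\det(I+S^2)}$. Then $\Pi(S)\cdot\Pi(M)=\det(I+MS)$. Up to sign, each entry of $S$ is a quotient of two coordinates of the unit vector $\Pi(S)/V(S)$, with denominator $1/V(S)$. Hence, for $-2I\le S\le2I$,
\[
V(S)V(M)-\det(I+MS)=\frac{V(S)V(M)}2\Big|\frac{\Pi(S)}{V(S)}-\frac{\Pi(M)}{V(M)}\Big|^2\ge\frac{|Q|^2}{C}.
\]
Since $\det(I+\ii S)=V(S)e^{\ii F(S)}$, it follows that
\begin{align*}
\mathcal N(S)&=V(S)V(M)\cos\big(F(S)-F(M)\big)-\det(I+MS)\\
&\ge |Q|^2/C-C|F(S)-F(M)|^2 .
\end{align*}
Insert this in \eqref{null} with a standard cutoff $\zeta$, and use Cauchy's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:excess}]
The two claims below concern an arbitrary admissible $v$ on $B_1$.

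\begin{claim}\label{cl:small}
For each $\e>0$ there are $\sigma_1\in(0,1/4)$ and $\eta_1>0$, depending on $n$ and $\e$, such that $\osc_{B_1}f\le\eta_1$ implies $E(\sigma_1)\le\e$.
\end{claim}

Fix $\sigma_1$, and take admissible $v_k$ with $\osc_{B_1}f_k\to0$. After subtracting affine functions, a subsequence converges in $C^1$ to some $h$, with $f_k$ converging uniformly to a constant. By stability of viscosity solutions, $h$ is admissible with that constant phase. Let $P$ be the second order Taylor polynomial of $h$ at $0$. Then $f_k\to F(D^2P)$, and $|Dh-DP|\le C\sigma_1^2$ on $B_{2\sigma_1}$ by \eqref{third}. Lemma \ref{lem:cacc} gives $\limsup E_k(\sigma_1)\le C\sigma_1$ along the subsequence. The claim follows by contradiction once $C\sigma_1<\e$.

\begin{claim}\label{cl:decay}
There are $\sigma\in(0,1/4)$, $\e_0>0$ and $C_0$, depending on $n$ and $\beta$, such that $E(1)\le\e_0$ implies $E(\sigma)\le\frac12\sigma^\beta E(1)+C_0\osc_{B_1}f$.
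\end{claim}

Fix $\sigma$, and suppose that there are admissible $v_k$ with $\e_k:=E_k(1)\to0$ and
\begin{equation}\label{contra}
E_k(\sigma)>\tfrac12\sigma^\beta\e_k+k\osc_{B_1}f_k .
\end{equation}
As $E_k(\sigma)\le\sigma^{-n/2}\e_k$, we have $\e_k>0$ and $\osc_{B_1}f_k=o(\e_k)$. Let $M_k=(D^2v_k)_{0,1}$. Choose a quadratic $P_k$ with Hessian $M_k$ so that $w_k=(v_k-P_k)/\e_k$ and $Dw_k$ have mean zero on $B_1$. Then $\|w_k\|_{W^{2,2}(B_1)}\le C$. Along a subsequence, $M_k\to M$, and $w_k\to w$ weakly in $W^{2,2}$ and strongly in $W^{1,2}$. Taylor expansion of $F$ at $M_k$ gives
\[
\big|f_k-F(M_k)-\e_k\tr\big((I+M_k^2)^{-1}D^2w_k\big)\big|\le C\e_k^2|D^2w_k|^2 .
\]
The trace term has mean zero, so averaging shows that $\sup|f_k-F(M_k)|=o(\e_k)$. Dividing by $\e_k$ and passing to the limit, we get $\tr((I+M^2)^{-1}D^2w)=0$. Hence $|D^3w|\le C$ on $B_{1/2}$, and the second order Taylor polynomial $P$ of $w$ at $0$ solves the same linear equation. Therefore $\sup|f_k-F(M_k+\e_kD^2P)|=o(\e_k)$. Lemma \ref{lem:cacc}, applied with $P_k+\e_kP$, gives
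\[
\limsup_{k\to\infty}\frac{E_k(\sigma)^2}{\e_k^2}\le\frac C{\sigma^2}\fint_{B_{2\sigma}}|Dw-DP|^2\le C\sigma^2 .
\]
This contradicts \eqref{contra} if $\sigma=\sigma(n,\beta)$ is small, and proves the claim.

\smallskip
We now iterate. Take $\sigma_1,\eta_1$ from Claim \ref{cl:small} with $\e=\e_0$, and decrease $\eta_1$ so that $\eta_1\le1$ and $C_0\eta_1\le\e_0/2$. Since $E\le\sqrt n$, we may assume that $\eta\le\eta_1/2$. Define $\rho_*$ by $A\rho_*^\beta=\eta_1/2$, so that $\osc_{B_{\rho_*}}f\le\eta_1$, and let $\rho_j=\sigma^j\sigma_1\rho_*$. By rescaling and induction, the two claims give $E(\rho_j)\le\e_0$ and
\[
E(\rho_{j+1})\le\tfrac12\sigma^\beta E(\rho_j)+C_0(A\rho_j^\beta+\eta)\qquad\text{for all }j\ge0 .
\]
The number $A\rho_0^\beta=\sigma_1^\beta\eta_1/2$ depends only on $n$ and $\beta$. So $E(\rho)\le C'(A\rho^\beta+\eta)$ for $\rho\ge\rho_0$, with some $C'=C'(n,\beta)\ge2C_0\sigma^{-\beta}$. By induction, the same bound holds at every $\rho_j$. For $\rho_{j+1}\le\rho\le\rho_j$, we use $E(\rho)\le\sigma^{-n/2}E(\rho_j)$.
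\end{proof}

\section{Harnack inequality for the rotated potential}\label{sec:har}

We start with a computation for smooth potentials. For constant phase it is the volume element inequality of \cite{Y,CWY}. We write $D$ and $\dv$ for the Euclidean operators, and $\nabla=g^{-1}D$ and $\dv_g$ for those of the metric $g$.

\begin{lemma}\label{lem:jacobi}
Let $U$ be smooth on an open subset of $\re^n$, and put
\[
S=D^2U,\qquad g=I+S^2,\qquad\Theta=F(S),\qquad W=(\det g)^{-1/(2n)}.
\]
Suppose that the eigenvalues of $S$ satisfy $1+\lambda_j\lambda_l\ge0$ for all $j,l$, and that $D\Theta=G_1+SG_2$ for smooth vector fields $G_1,G_2$. Then $Y=g^{-1}(SG_1-G_2)$ satisfies $|Y|_g^2+|\nabla\Theta|_g^2=|G_1|^2+|G_2|^2$, and
\begin{equation}\label{jacobi}
\dv_g\Big(\nabla W+\frac1nWY\Big)+\frac{n-1}{n}\langle Y,\nabla W\rangle_g\le\frac1n\big(|\nabla\Theta|_g^2-\dv G_2\big)W .
\end{equation}
\end{lemma}

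\begin{proof}
The first assertion is immediate in an eigenbasis of $S$. Let $b=\ln\sqrt{\det g}$, $Z=b+\ii\Theta$, and $N=(I+\ii S)^{-1}=g^{-1}(I-\ii S)$. Differentiating $e^Z=\det(I+\ii S)$ gives
\[
Z_k=\ii\tr(NS_k),\qquad Z_{kl}=\ii\tr(NS_{kl})+\tr(NS_lNS_k).
\]
We contract with the complex conjugate $\overline N$, summing over repeated indices. By the symmetry of $D^4U$, the number $\overline N^{kl}\tr(NS_{kl})$ is real. At a point where $S$ is diagonal, put $h_{jkl}=(g_{jj}g_{kk}g_{ll})^{-1/2}U_{jkl}$. Using the symmetry of $h$, we find
\begin{align*}
\Real\big(\overline N^{kl}Z_{kl}\big)&=\sum_{j,k,l}h_{jkl}^2\Real\big[(1-\ii\lambda_j)(1-\ii\lambda_l)(1+\ii\lambda_k)\big]\\
&=\sum_{j,k,l}(1+\lambda_j\lambda_l)h_{jkl}^2
\ge\sum_{j,k}\lambda_j^2h_{jjk}^2\\
&\ge\frac1n\sum_k\Big(\sum_j\lambda_jh_{jjk}\Big)^2=\frac1n|\nabla b|_g^2 .
\end{align*}
The matrix $e^{b-\ii\Theta}\overline N$ is the cofactor matrix of the Jacobian $I-\ii S$, so it is divergence free. Hence
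\[
\dv_g(\overline NDZ)=\overline N^{kl}Z_{kl}+\ii D\Theta\cdot\overline NDZ .
\]
With $X=S\nabla\Theta$, we have $\overline NDZ=(\nabla b-X)+\ii(\nabla\Theta+S\nabla b)$. Taking real parts,
\[
\dv_g(\nabla b-X)\ge\frac1n|\nabla b|_g^2-|\nabla\Theta|_g^2-X\cdot Db .
\]
Now $X=Y+G_2$ and $\dv_gG_2=\dv G_2+G_2\cdot Db$. The terms $G_2\cdot Db$ cancel, which leaves
\[
\dv_g(\nabla b-Y)\ge\frac1n|\nabla b|_g^2-|\nabla\Theta|_g^2-Y\cdot Db+\dv G_2 .
\]
Since $W=e^{-b/n}$, we have $\nabla W+\frac1nWY=-\frac Wn(\nabla b-Y)$. Therefore
\begin{align*}
\dv_g\Big(\nabla W+\frac1nWY\Big)&=-\frac Wn\dv_g(\nabla b-Y)+\frac W{n^2}\big(|\nabla b|_g^2-Y\cdot Db\big)\\
&\le\frac Wn\big(|\nabla\Theta|_g^2-\dv G_2\big)+\frac{n-1}{n}\cdot\frac Wn\,Y\cdot Db .
\end{align*}
This is \eqref{jacobi}, because $\frac WnDb=-DW$.
\end{proof}

The next proposition is the main step. Its hypothesis says that, up to an error of size $\eta$, the phase is Lipschitz in the original variables.

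\begin{proposition}[Weak Harnack inequality with an error]\label{prop:har}
Let $v$ be admissible with phase $f$ on $B_{10}$, with $Dv(0)=0$. Let $\phi(x,p)$ be smooth on $B_{20}\times B_{20}$ and convex in $p$, and let $\phi$ and $D_p\phi$ be $1$-Lipschitz. Suppose that, for some $\eta\in(0,1]$,
\[
\big|f(y)-\phi\big(y-Dv(y),y+Dv(y)\big)\big|\le2\eta\quad\text{on }B_{10}.
\]
Let $\tau=\eta^{2/3}$. Then $E(\tau)\le C\eta^{1/2}$, and
\begin{equation}\label{har}
\fint_{B_4}\mu(D^2v)\le C\min\Big\{\fint_{B_1}\mu(D^2v),\ \mu\big((D^2v)_{0,\tau}\big)\Big\}+C\eta^{1/(3n)} .
\end{equation}
\end{proposition}

\begin{proof}
The function $f_0(y)=\phi(y-Dv,y+Dv)$ is $2$-Lipschitz, so $\osc_{B_\rho(z)}f\le4\rho+4\eta$ for $z\in B_9$ and $\rho\le1$. Proposition \ref{prop:excess} with $\beta=3/4$ gives
\[
E(z,\tau)\le C(\tau^{3/4}+\eta)\le C\eta^{1/2}\qquad\text{for }z\in B_9 .
\]
Let $\varrho$ be a radial mollifier supported in $B_{\tau/2}$, with $0\le\varrho\le C\tau^{-n}$ and $|D\varrho|\le C\tau^{-n-1}$. Put $w=\varrho*v$. Then $-I\le D^2w\le I$, and for $z\in B_9$,
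\begin{equation}\label{moll1}
|D^2w-(D^2v)_{z,\tau}|\le C\eta^{1/2}\quad\text{on }B_{\tau/2}(z).
\end{equation}
Consequently
\begin{equation}\label{moll2}
\fint_{B_\tau(z)}|D^2v-D^2w(z)|^2\le C\eta,\qquad\int_{B_4}|D^2v-D^2w|^2\le C\eta .
\end{equation}
For the second inequality, we cover $B_4$ by $C\tau^{-n}$ balls of radius $\tau/2$. Now set
\[
\kappa=\tfrac12\eta^{1/3},\qquad\Theta=F(D^2w),\qquad G(y)=D_p\phi\big(y-Dw(y),y+Dw(y)\big),
\]
and denote the eigenvalues of $D^2w$ by $\bar\lambda_j$.

\begin{claim}\label{cl:comm}
At each point of $B_9$, the components of $R:=D\Theta-(I+D^2w)G$ in an orthonormal eigenbasis of $D^2w$ satisfy $|R_j|\le1-\bar\lambda_j+C\kappa$.
\end{claim}

Fix $z\in B_9$ and let $M=D^2w(z)$. Since $\int D\varrho=0$,
\[
D\Theta(z)=\int D\varrho(z-y)\tr\big((I+M^2)^{-1}(D^2v(y)-M)\big)\,dy .
\]
By Taylor expansion of $F$ at $M$, the trace equals $f_0(y)-F(M)+O(\eta+|D^2v(y)-M|^2)$. Hence \eqref{moll2} gives
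\[
D\Theta(z)=(\varrho*Df_0)(z)+O(\eta/\tau).
\]
Almost everywhere, $Df_0=(I-D^2v)D_x\phi+(I+D^2v)D_p\phi$, where the derivatives of $\phi$ are evaluated at $(y-Dv,y+Dv)$. Inside the convolution, replacing $D^2v$ by $M$ costs $O(\eta^{1/2})$ by \eqref{moll2}. Replacing $D_p\phi$ by $G(z)$ costs $O(\tau)$, because $|Dv(y)-Dw(z)|\le\tau$ on $B_{\tau/2}(z)$. Each of $\eta/\tau$, $\eta^{1/2}$ and $\tau$ is at most $2\kappa$. Thus
\[
R(z)=(I-M)(\varrho*D_x\phi)(z)+O(\kappa),
\]
and the claim follows from $|D_x\phi|\le1$.

\smallskip
Next we rotate the gradient graph of $w$ upward by the angle $\pi/4-\kappa$. Let $c=\cos(\pi/4-\kappa)$ and $s=\sin(\pi/4-\kappa)$, and put
\[
\xi=cy-sDw(y),\qquad T=D_y\xi=cI-sD^2w .
\]
The eigenvalues of $T$ are $T_j=s(1-\bar\lambda_j)+\sqrt2\sin\kappa$. As $\kappa\le1/2$, we have $s>1/4$ and
\begin{equation}\label{T}
\tfrac14(1-\bar\lambda_j+\kappa)\le T_j\le2(1-\bar\lambda_j+\kappa).
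\end{equation}
So $\xi$ is the gradient of a uniformly convex function, and maps $B_9$ diffeomorphically onto its image. The Jacobian of $sy+cDw$ with respect to $\xi$ is the symmetric matrix $S=(sI+cD^2w)T^{-1}$. Hence $S=D^2U$ for a smooth function $U(\xi)$. Its eigenvalues satisfy
\begin{equation}\label{eig}
\arctan\lambda_j=\arctan\bar\lambda_j+\frac\pi4-\kappa,\qquad1+\lambda_j\lambda_l=\frac{1+\bar\lambda_j\bar\lambda_l}{T_jT_l}\ge0 .
\end{equation}
In particular, the phase of $U$ is $\Theta$ plus a constant. From the identity $T^{-1}(I+D^2w)=(c-s)I+(c+s)S$, we obtain
\[
D_\xi\Theta=T^{-1}D_y\Theta=G_1+SG_2,\qquad G_1=T^{-1}R+(c-s)G,\quad G_2=(c+s)G .
\]
Claim \ref{cl:comm} and \eqref{T} give $|G_1|+|G_2|\le C$. In an eigenbasis of $D^2w$, convexity of $\phi$ in $p$ and \eqref{T} give
\[
\dv_\xi G=\sum_j\frac{\phi_{p_jx_j}(1-\bar\lambda_j)+\phi_{p_jp_j}(1+\bar\lambda_j)}{T_j}\ge-4n .
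\]
Lemma \ref{lem:jacobi} now shows that $W=\det(I+S^2)^{-1/(2n)}$ satisfies
\[
\dv_g\Big(\nabla W+\frac1nWY\Big)+\frac{n-1}n\langle Y,\nabla W\rangle_g\le CW,\qquad|Y|_g\le C .
\]
This inequality does not depend on coordinates. In the $y$ coordinates the metric is $T(I+S^2)T=I+(D^2w)^2$, which lies between $I$ and $2I$. Thus $W$ is a positive smooth solution on $B_9$ of a linear inequality
\[
\pd_j(a^{jk}\pd_kW+b^jW)+c^j\pd_jW+dW\le0
\]
whose ellipticity constants and coefficient bounds depend only on $n$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\[
\fint_{B_4}W\le C\inf_{B_2}W .
\]
By \eqref{eig}, $W^n=\prod_jT_j(1+\bar\lambda_j^2)^{-1/2}$. So \eqref{T} gives $\frac16\mu(D^2w)\le W\le2\mu(D^2w)+C\kappa^{1/n}$, and therefore
\[
\fint_{B_4}\mu(D^2w)\le C\min\Big\{\fint_{B_1}\mu(D^2w),\ \mu(D^2w(0))\Big\}+C\eta^{1/(3n)} .
\]
By \eqref{mu}, \eqref{moll1} and \eqref{moll2}, each of the three quantities involving $w$ is within $C\eta^{1/(2n)}$ of its counterpart in \eqref{har}.
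\end{proof}

We return to the solution of \eqref{gen}. On balls of radius $r(\delta)$, its phase fits Proposition \ref{prop:har}.

\begin{corollary}\label{cor:har}
Suppose that $|x(\bar z)|\le3/4$. Let $\delta\in(0,1]$, $r=r(\delta)$ and $\theta=1/(2n^2)$. The following hold with constants $C_1(n)\ge1$ and $C_2(n,\alpha)\ge1$.
\begin{enumerate}
\item[(a)] If $\hat\omega(\delta)\le1$, then
\[
\fint_{B_{4r}(\bar z)}\bar\mu\le C_1\Big(\fint_{B_r(\bar z)}\bar\mu+\hat\omega(\delta)^\theta\Big).
\]
\item[(b)] If $x(\cdot)$ is constant on a nondegenerate segment with endpoint $\bar z$, then for all sufficiently small $\delta$,
\[
\fint_{B_{4r}(\bar z)}\bar\mu\le C_1\hat\omega(\delta)^\theta .
\]
\item[(c)] If $A:=1+L_0+[\psi]_\alpha<\infty$, then $\bar u$ is $C^{2,\alpha}$ near $\bar z$, and with $\gamma=\alpha^2/(3n)$,
\[
\fint_{B_{4r}(\bar z)}\bar\mu\le C_2\big(\bar\mu(\bar z)+A\delta^\gamma\big).
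\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $v(y)=r^{-2}\big(\bar u(\bar z+ry)-rD\bar u(\bar z)\cdot y\big)$. Then $Dv(0)=0$, and
\[
x(\bar z+ry)=x(\bar z)+\frac r{\sqrt2}(y-Dv),\qquad p(\bar z+ry)=p(\bar z)+\frac r{\sqrt2}(y+Dv).
\]
By \eqref{pbound} and $r\le1/100$, the affine map
\[
\iota(x',p')=\big(x(\bar z)+rx'/\sqrt2,\ p(\bar z)+rp'/\sqrt2\big)
\]
sends $B_{21}\times B_{21}$ into $B_1\times B_{4K}$. By Proposition \ref{prop:rot}, $v$ is admissible on $B_{10}$ with phase $f=(\psi+\chi)\circ\iota(y-Dv,y+Dv)-n\pi/4$.

Let $\eta\in(0,1]$ be any number such that $|\psi(x)-\psi(x')|\le\eta$ whenever $|x-x'|\le\delta$. The function
\[
\psi_\delta(x)=\inf_{x'\in B_1}\Big(\psi(x')+\frac{\omega(\delta)}\delta|x-x'|\Big)
\]
is $\omega(\delta)/\delta$-Lipschitz. Since $\omega(t)\le t\,\omega(\delta)/\delta$ for $t\ge\delta$, we have $0\le\psi-\psi_\delta\le\eta$ on $B_1$. By \eqref{radius}, the function $(\psi_\delta+\chi)\circ\iota-n\pi/4$ and its gradient in $p'$ are $1$-Lipschitz, and the function is convex in $p'$. Its mollification $\phi$ at scale $\eta$ has the same properties on $B_{20}\times B_{20}$ and differs from it by at most $\eta$. So Proposition \ref{prop:har} applies to $v$ with this $\eta$.

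\smallskip
(a) Take $\eta=\hat\omega(\delta)$ in \eqref{har}, and note that $\theta\le1/(3n)$.

\smallskip
(b) Take the same $\eta$, and let $M=(D^2v)_{0,\tau}$. Let $e$ be the unit direction of the segment. For small $\delta$, the point $\bar z+r\tau e$ lies on the segment, so $Dv(\tau e)=\tau e$. Morrey's inequality for $Dv-My$ gives
\[
|(I-M)e|\le C\Big(\fint_{B_\tau}|D^2v-M|^{2n}\Big)^{1/(2n)}\le CE(\tau)^{1/n}\le C\eta^{1/(2n)} .
\]
This bounds the smallest eigenvalue of $I-M$. Hence $\mu(M)\le C\eta^\theta$, and we use \eqref{har}.

\smallskip
(c) Here $\osc_{B_\rho(z)}f\le CA\rho^\alpha$ for $z\in B_9$ and $\rho\le1$. Proposition \ref{prop:excess} gives $E(z,\rho)\le C(n,\alpha)A\rho^\alpha$. By Campanato's characterization of H\"older spaces, $v\in C^{2,\alpha}(B_9)$ and
\[
|(D^2v)_{0,\rho}-D^2v(0)|\le C(n,\alpha)A\rho^\alpha\qquad\text{for }\rho\le1 .
\]
If $A\delta^\alpha>1$, the asserted inequality follows from $\bar\mu\le2$. Otherwise take $\eta=A\delta^\alpha$. By \eqref{har} and \eqref{mu},
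\[
\fint_{B_{4r}(\bar z)}\bar\mu\le C(n,\alpha)\Big(\bar\mu(\bar z)+(A\eta^{2\alpha/3})^{1/n}+\eta^{1/(3n)}\Big).
\]
Each of the last two terms is at most $A\delta^\gamma$, since $A\ge1$, $\delta\le1$ and $n\ge2$.
\end{proof}

\section{Proof of Theorems \ref{thm:reg} and \ref{thm:type}}\label{sec:reg}

Theorem \ref{thm:reg} is a special case of Theorem \ref{thm:type}. We reduce the latter to \eqref{gen}. Let $u$ solve \eqref{type}, and let $\overline B_\rho(x_0)\subset B_1$. Then $\rho^{-2}u(x_0+\rho x)$ is a bounded convex viscosity solution of \eqref{gen} with
\begin{align*}
\psi(x)&=\Psi\big(x_0+\rho x,u(x_0+\rho x),0\big),\\
\chi(x,p)&=\int_0^1\rho p\cdot D_p\Psi\big(x_0+\rho x,u(x_0+\rho x),t\rho p\big)\,dt .
\end{align*}
Since $u$ is Lipschitz on $\overline B_\rho(x_0)$, the assumptions of Section \ref{sec:rot} hold. Moreover, $[\psi]_\alpha<\infty$ if $\Psi(\cdot,\cdot,0)$ is locally $C^\alpha$. A convex function which is differentiable everywhere is $C^1$, so it suffices to prove the next two propositions for \eqref{gen}. We fix $\bar x_0\in\pd\tilde u(0)$ and take $\Sigma$ from Lemma \ref{lem:section}.

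\begin{proposition}\label{prop:C1}
The solution $u$ is differentiable at $0$.
\end{proposition}

\begin{proof}
Here $\bar\mu$ need not be continuous, so we work with averages. By Fubini's theorem,
\begin{equation}\label{fubini}
\fint_{B_{r'}(\bar z)}\bar\mu\le2^n\sup_{\bar z'\in B_{r'}(\bar z)}\fint_{B_r(\bar z')}\bar\mu\qquad\text{for }0<r\le r',
\end{equation}
because $|B_r(\bar y)\cap B_{r'}(\bar z)|\ge2^{-n}|B_r|$ for $\bar y\in B_{r'}(\bar z)$.

Let $\Lambda=2\cdot8^nC_1$. For $k\ge0$, define $\delta_k$ by $\hat\omega(\delta_k)^\theta=\Lambda^{-k}$, and let $r_k=r(\delta_k)$. The radii $r_k$ are nonincreasing, and
\[
\int_{\delta_{k+1}}^{\delta_k}\frac{dt}{\hat\omega(t)}\le\frac{\delta_k}{\hat\omega(\delta_{k+1})}=100\Lambda^{1/\theta}r_k .
\]
So $\sum r_k=\infty$ by Osgood's condition. Write $a_k(\bar z)=\fint_{B_{r_k}(\bar z)}\bar\mu$, and call $\bar z\in\Sigma$ \emph{degenerate} if $\sup_k\Lambda^ka_k(\bar z)<\infty$.

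\begin{claim}\label{cl:spread}
If $\bar z$ is degenerate, then $\bar\mu=0$ almost everywhere on $B_{1/10}(\bar z)$.
\end{claim}

Suppose that $a_k(\bar z)\le C_*\Lambda^{-k}$ for all $k$, and put $C'=2\cdot4^nC_1(C_*+1)$. Fix $m$. Let $t_k=\min\{1/10,\ r_k+\dots+r_m\}$ for $k\le m$, and $t_{m+1}=0$. Note that $t_k\le t_{k+1}+r_k$. We show, by downward induction from $k=m$, that
\begin{equation}\label{induct}
a_k(\bar z')\le C'\Lambda^{-k}\qquad\text{whenever }|\bar z'-\bar z|\le t_k .
\end{equation}
Given such a $\bar z'$, we choose a point $\bar z''$ as follows. If $t_{k+1}\le r_k$, which includes the case $k=m$, let $\bar z''=\bar z$. Then $a_k(\bar z'')\le C_*\Lambda^{-k}$. If $t_{k+1}>r_k$, let $\bar z''$ be the point of $\overline B_{t_{k+1}-r_k}(\bar z)$ nearest to $\bar z'$. Then $a_k(\bar z'')\le2^nC'\Lambda^{-k-1}$ by \eqref{fubini} and the inductive hypothesis. In both cases $|\bar z'-\bar z''|\le2r_k$, so $B_{r_k}(\bar z')\subset B_{4r_k}(\bar z'')$. Also $|x(\bar z'')|\le3/4$ by Lemma \ref{lem:section}. Corollary \ref{cor:har}(a) gives
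\[
a_k(\bar z')\le4^nC_1\big(C_*\Lambda^{-k}+2^nC'\Lambda^{-k-1}+\Lambda^{-k}\big)=C'\Lambda^{-k},
\]
which is \eqref{induct}. For fixed $k$, we have $t_k=1/10$ once $m$ is large. By \eqref{fubini}, the mean of $\bar\mu$ over $B_{1/10}(\bar z)$ is then at most $2^nC'\Lambda^{-k}$. Letting $k\to\infty$ proves the claim.

\smallskip
Suppose that $u$ is not differentiable at $0$. Then the convex set $\pd\tilde u(0)$ contains a nondegenerate segment with endpoint $\bar x_0$, and $x(\cdot)=0$ on it. By Corollary \ref{cor:har}(b), $\bar x_0$ is degenerate. Since $r_k\le1/100$, Claim \ref{cl:spread} shows that a point of $\Sigma$ within distance $1/20$ of a degenerate point is degenerate. As $\Sigma$ is convex, all of its points are degenerate. So $\bar\mu=0$ almost everywhere on the $1/10$-neighborhood of $\Sigma$, which contradicts Lemma \ref{lem:section}.
\end{proof}

\begin{proposition}\label{prop:C2}
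If $[\psi]_\alpha<\infty$, then $\bar\mu(\bar x_0)>0$, and $u$ is $C^{2,\alpha}$ near $0$.
\end{proposition}

\begin{proof}
Take $A$, $\gamma$ and $C_2$ from Corollary \ref{cor:har}(c), and let $C_3=4^nC_2$. For $k\ge-1$, define
\begin{equation}\label{levels}
\e_k=(2C_3)^{-k-1}c_0K^{-2n},\qquad\delta_k=(\e_k/A)^{1/\gamma}<1,\qquad r_k=r(\delta_k).
\end{equation}
The radii $r_k$ are nonincreasing, and $\delta_k/\delta_{k+1}=(2C_3)^{1/\gamma}$. Therefore
\begin{equation}\label{sum}
\int_{\delta_{k+1}}^{\delta_k}\frac{dt}{\hat\omega(t)}=100\int_{\delta_{k+1}}^{\delta_k}r(t)\frac{dt}t\le C(n,\alpha)\,r_k ,
\end{equation}
and $\sum r_k=\infty$. Let $m$ be the first index with $r_1+\dots+r_m\ge4K$.

By Lemma \ref{lem:section}, there is a closed ball $\mathcal B_0$ of radius $r_0$, centered in $\Sigma$, on which the mean of $\bar\mu$ is at least $\e_{-1}$. For $k\ge1$, obtain $\mathcal B_k$ from $\mathcal B_{k-1}$ by sliding its center straight toward $\bar x_0$ a distance $r_k$, stopping if it reaches $\bar x_0$. All centers lie in $\Sigma$, so $|x|\le3/4$ on each $\mathcal B_k$. Since $\operatorname{diam}\Sigma\le4K$, the center of $\mathcal B_m$ is $\bar x_0$.

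\begin{claim}
For every $k\ge0$, we have $\bar\mu\ge\e_k$ on $\mathcal B_k$.
\end{claim}

Let $\bar z\in\mathcal B_k$. The ball $B_{4r_k}(\bar z)$ contains a ball of radius $r_k$ on which the mean of $\bar\mu$ is at least $\e_{k-1}$. For $k=0$, this ball is $\mathcal B_0$. For $k\ge1$, we have $\operatorname{dist}(\bar z,\mathcal B_{k-1})\le r_k\le r_0$, so $B_{4r_k}(\bar z)\cap\mathcal B_{k-1}$ contains a ball of radius $r_k$, and we use the claim for $k-1$. Corollary \ref{cor:har}(c) now gives
\[
2C_3\e_k=\e_{k-1}\le4^n\fint_{B_{4r_k}(\bar z)}\bar\mu\le C_3\big(\bar\mu(\bar z)+\e_k\big),
\]
and the claim follows by induction. In particular,
\begin{equation}\label{lower}
\bar\mu(\bar x_0)\ge\e_m\ge\delta_m>0 .
\end{equation}

The map $x(\cdot)$ is $C^{1,\alpha}$ near $\bar x_0$, and $Dx=(I-D^2\bar u)/\sqrt2$ is invertible at $\bar x_0$. Its local inverse is $C^{1,\alpha}$ near $0$ and is a continuous selection of $\pd\tilde u$, so it equals $D\tilde u$. Hence $u$ is $C^{2,\alpha}$ near $0$, and
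\begin{equation}\label{back}
I+D^2u(0)=2\big(I-D^2\bar u(\bar x_0)\big)^{-1}.
\end{equation}
This completes the proof of the proposition, and of Theorems \ref{thm:reg} and \ref{thm:type}.
\end{proof}

\section{Proof of Theorem \ref{thm:est}}\label{sec:est}

\begin{proof}
We count the steps in the proof of Proposition \ref{prop:C2}. Now $L_0=0$, $\hat\omega(t)=t+\omega(t)$ and $A=1+[\psi]_\alpha$. The function $\sigma\mapsto\Phi(e^\sigma)$ vanishes at $0$, and its derivative $100\,r(e^{-\sigma})$ is nonincreasing and at most $1$. So, for $s,s',q\ge1$,
\begin{equation}\label{Phi}
\Phi(ss')\le\Phi(s)+\Phi(s'),\qquad\Phi(s^q)\le q\Phi(s),\qquad\Phi(s)\le\ln s .
\end{equation}
By \eqref{levels}, $1/\delta_1=(4C_3^2c_0^{-1}AK^{2n})^{1/\gamma}$. Hence \eqref{Phi} gives $\Phi(1/\delta_1)\le C(n,\alpha)(K+\Phi(A))$. By \eqref{sum} and the minimality of $m$,
\[
\Phi(1/\delta_m)\le\Phi(1/\delta_1)+C(n,\alpha)\sum_{k=1}^{m-1}r_k\le C(n,\alpha)\big(K+\Phi(A)\big).
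\]
Convexity of $u$, \eqref{back} and \eqref{lower} give
\[
1+|D^2u(0)|\le\det\big(I+D^2u(0)\big)=\big(2/\bar\mu(\bar x_0)\big)^n\le(2/\delta_m)^n .
\]
Applying \eqref{Phi} once more proves \eqref{est}.

If $\omega(t)=Lt$ or $\omega(t)=L\ell(t)$, take $\alpha=1/2$. In both cases $[\psi]_{1/2}\le2L$ and $(1+L)\Phi(s)\le\ln s$, so $\Phi(A)\le2$. In the first case $(1+L)\Phi(s)=\ln s$, which gives \eqref{est:lip}. In the second case $(1+L)\Phi(s)\ge\ln\ln(es)$, which gives \eqref{est:log}.
\end{proof}

\begin{remark}\label{rem:sharp}
The dependence on $\osc u$ in \eqref{est} is optimal. Let $\omega$ be an Osgood modulus with $\omega(1)\ge1$ and $\omega(t)\le A_0t^\alpha$. For $\e\in(0,1)$, let $u=u(x_1)$ satisfy
\[
u''=\frac1{\e+\omega(|x_1|)},\qquad u(0)=u'(0)=0 .
\]
Then $u$ is a convex $C^2$ solution of \eqref{lmc} with $\psi=\pi/2-\arctan(\e+\omega(|x_1|))$. This phase has modulus $\omega$, and $[\psi]_\alpha\le A_0$. We have $|D^2u(0)|=1/\e$. Since $\omega(t)\ge t$ on $[0,1]$,
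\[
\osc_{B_1}u=\int_0^1\frac{(1-t)\,dt}{\e+\omega(t)}\le1+2\Phi(1/\e)=1+2\Phi\big(|D^2u(0)|\big).
\]
The left side tends to infinity as $\e\to0$. So the reverse of \eqref{est} holds along this family, with a different constant. In particular, for $L\ge1$, the expression $(1+L)(1+\osc u)$ in \eqref{est:lip} and \eqref{est:log} has the correct order.
\end{remark}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\begin{proof}
On $[0,1]$, let $\omega_1(t)=\min\{\omega(t),\ t\ln^2(e^2/t)\}$. Both functions in the minimum are concave and nondecreasing, vanish at $0$, and have integrable reciprocals. So the same is true of $\omega_1$. Write $x=(x_1,x')$, and define
\begin{align*}
u(x)&=|x_1|+\int_0^{|x_1|}\!\!\int_0^s\frac{dt}{\omega_1(t)}\,ds+\frac{|x'|^2}2,\\
\psi(x)&=\frac{(n+1)\pi}4-\arctan\omega_1(|x_1|).
\end{align*}
The phase takes values in $(0,n\pi/2)$. By subadditivity of $\omega_1$, it has modulus $\omega$ and belongs to $C^\alpha(B_1)$ for every $\alpha\in(0,1)$. The function $u$ is convex, and is not differentiable on $\{x_1=0\}$.

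Where $x_1\ne0$, $u$ is $C^2$ and its Hessian has eigenvalues $1/\omega_1(|x_1|),1,\dots,1$. So \eqref{lmc} holds classically there. At a point with $x_1=0$, no $C^2$ function touches $u$ from above. If a $C^2$ function $\varphi$ touches $u$ from below at such a point, then $D^2_{x'}\varphi\le I$. By the min-max principle, at least $n-1$ eigenvalues of $D^2\varphi$ are at most $1$. Hence, at that point,
\[
F(D^2\varphi)<\frac{(n-1)\pi}4+\frac\pi2=\psi .
\]
Thus $u$ is a viscosity solution of \eqref{lmc} on $B_1$.
\end{proof}

\end{document}
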